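\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[A Short Existence Proof for Regularized Models]
{A Short Existence Proof for a General Family of\\
Regularized Navier-Stokes and MHD Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Holst, Lunasin and
Tsogtgerel for their three-parameter family of regularized Navier-Stokes and
magnetohydrodynamics (MHD) models, under the original hypotheses. We first add
a Voigt term of high order, which turns every model of the family into an
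ordinary differential equation in a Hilbert space. We then take one weak limit,
of the right-hand sides, and define the solution as its primitive. Global weak
solutions and local solutions of higher regularity come from the same argument.
No basis, projector, diagonal sequence or approximation of test functions is
needed, and neither the Aubin-Lions nor the Arzel\`a-Ascoli theorem is used.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Many models of turbulence arise from the Navier-Stokes equations (NSE) by
filtering the velocity in the nonlinear term or by changing the dissipation.
Examples are the Navier-Stokes-$\alpha$ (NS-$\alpha$), Leray-$\alpha$, modified
Leray-$\alpha$ (ML-$\alpha$), simplified Bardina (SBM) and Navier-Stokes-Voigt
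(NSV) models. Holst, Lunasin and Tsogtgerel~\cite{HLT} wrote these models, the
NSE, and several MHD systems in the common form
\begin{equation}\label{e:op}
\partial_t u+Au+B(u,u)=f,\qquad u(0)=u_0.
\end{equation}
Here $A$ is a dissipation operator of order $2\theta$. A typical nonlinearity
is $B(v,z)=P[(Mv\cdot\nabla)Nz]$, where $P$ is the Leray projector and the
filters $M$ and $N$ gain $2\theta_1$ and $2\theta_2$ derivatives. The central
result of~\cite{HLT} is its Theorem~3.1, which gives global weak solutions and
local solutions of higher regularity. It supplies the solutions whose
uniqueness, regularity, singular limits and long-time behavior occupy the rest
of that paper.

Our aim is to prove both parts of this existence theorem in a simpler way. The
proof in~\cite{HLT} is a Galerkin argument in the tradition
of~\cite{Lions,Temam}. It requires trial spaces $V_m$, test spaces $NV_m$, and
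oblique projectors that are uniformly bounded in a dual norm. Weak-star, weak
and strong limits are extracted, the last by the Aubin-Lions theorem, and the
equation is recovered term by term against approximate test functions. The
local part uses a second Galerkin scheme. For the NSE, the most elementary
proof we know is that of Hopf~\cite{Hopf}. It avoids the Aubin-Lions theorem by
means of equicontinuity of each Galerkin coefficient, a diagonal sequence,
Friedrichs' inequality, and a density argument for the test functions.

We shorten both the construction and the passage to the limit. For the global
part we solve
\begin{equation}\label{e:voigt}
\partial_t\bigl(u+\eps\Lambda^{2\rho}Nu\bigr)+Au+B(u,u)=f,
\end{equation}
where $\Lambda$ generates the Sobolev scale and $\rho$ is large. For the local
part we only replace $N$ by a power of $\Lambda$. Equation \eqref{e:voigt} is
an ordinary differential equation for $Nu$. It leaves $A$, $B$ and $f$
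untouched, so the cancellation in the nonlinear term survives, whether or not
$N$ commutes with $\Lambda$. Its energy estimate shows that its solutions
satisfy the integral form of \eqref{e:op} up to an error $O(\sqrt\eps)$ in one
fixed norm, so there are no test functions to approximate. To remove the error
we take a weak limit $g$ of $f-Au_\eps-B(u_\eps,u_\eps)$ and \emph{define}
$u(t)=u_0+\int_0^tg$. The initial condition, continuity in time, and
convergence at every time are then immediate. Table~\ref{t:compare} compares
the three arguments.

\begin{table}[ht]
\caption{\footnotesize What each proof uses besides the energy estimate and a
bound on the right-hand side of the equation.}\label{t:compare}
\begin{center}\footnotesize
\begin{tabular}{|p{2.3cm}|p{3.8cm}|p{3.8cm}|p{3.6cm}|}
\hline\hline
 & Proof in \cite{HLT} & Hopf \cite{Hopf} (NSE) & Present proof\\ \hline
Approximation & subspaces and uniformly bounded projectors
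 & a basis of test fields & one added linear term\\ \hline
Subsequences & weak-star, weak, strong & one per mode, then diagonal
 & one weak limit\\ \hline
Strong convergence & Aubin-Lions theorem
 & Arzel\`a-Ascoli theorem, Friedrichs' inequality
 & Rellich's theorem, interpolation\\ \hline
Limit equation & term by term, approximate test functions
 & mode by mode, then density & one Lipschitz bound\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The ingredients have a history. The Voigt term in fluid mechanics goes back to
Oskolkov~\cite{Osk}, and linear equations of this type were studied by
Showalter and Ting~\cite{ST}. That the Euler-Voigt system is an ordinary
differential equation in a Sobolev space was observed by Cao, Lunasin and
Titi~\cite{CLT}; see also Larios and Titi~\cite{LT}. The limit from NSV to NSE
is studied in~\cite{BS,CZG}, and Voigt terms of fractional order
in~\cite{BLS}. These works are the closest to our construction. Kato and
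Lai~\cite{KL} also pose an abstract equation in a much weaker space than the
energy space, and read off the lifespan from a scalar differential inequality.
They require the nonlinearity to be weakly continuous on the energy space,
which fails for the NSE in $L^2$. Finally, convergence at each time followed by
dominated convergence is the mechanism in Lions' proof of the Aubin-Lions
theorem~\cite[Ch.~1, \S5]{Lions}, and improving a convergence by interpolation
is standard, see~\cite[Ch.~3]{MB}. Our contribution is the choice
\eqref{e:voigt}, which fits the whole family, and the resulting short
arrangement of the proof.

In \S\ref{s:prelim} we recall the setting. In \S\ref{s:exist} we state and
prove the theorem and list some special cases, and \S\ref{s:summary} is a
summary. Two textbook facts are stated precisely in Appendix~\ref{s:app}. No
result of~\cite{HLT} is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
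\section{Notation and standing assumptions}\label{s:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work in the setting of~\cite[\S2]{HLT}. Let $\mathcal V$ be a linear space
of smooth sections of a Riemannian vector bundle over a compact manifold,
possibly with boundary, and let $V^s$ be its closure in $H^s$. The $L^2$ inner
product extends to a duality pairing $\ang{\cdot,\cdot}$ between $V^{-s}$ and
$V^s$. There is a positive self-adjoint operator $\Lambda$ whose power
$\Lambda^s$ maps $V^s$ isometrically onto $V^0$ for each $s\in\R$, so that
$\|v\|_s=\|\Lambda^sv\|_0$. For $r<s$ the embedding $V^s\subset V^r$ is compact
by Rellich's theorem. The spectral theorem and H\"older's inequality give
\begin{equation}\label{e:interp}
\|v\|_{(1-\lambda)r+\lambda s}\le\|v\|_r^{1-\lambda}\|v\|_s^{\lambda},
\qquad 0\le\lambda\le1.
\end{equation}

Let $\theta\ge0$ and $\theta_2\in\R$. The operators $A:V^s\to V^{s-2\theta}$
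and $N:V^s\to V^{s+2\theta_2}$ are self-adjoint and bounded for all $s$. They
are coercive in the following sense, with constants $c_A,c_N>0$ and $C_A\ge0$:
\begin{align}
\ang{Av,\Lambda^{2\beta}v}&\ge c_A\|v\|_{\beta+\theta}^2-C_A\|v\|_\beta^2,
 && v\in V^{\beta+\theta},\label{e:cA}\\
\ang{Av,Nv}&\ge c_A\|v\|_{\theta-\theta_2}^2-C_A\|v\|_{-\theta_2}^2,
 && v\in V^{\theta-\theta_2},\label{e:cAN}\\
\ang{Nv,v}&\ge c_N\|v\|_{-\theta_2}^2, && v\in V^{-\theta_2}.\label{e:cN}
\end{align}
In \eqref{e:cA}, $\beta\in\R$ is arbitrary and the constants may depend on it.
The map $B:\mathcal V\times\mathcal V\to\mathcal V$ is bilinear, and
$b(v,z,\phi)=\ang{B(v,z),\phi}$. We use the same letters for their bounded
extensions, which are consistent because $\mathcal V$ is dense in every $V^s$.

A \emph{weak solution} of \eqref{e:op} on $[0,T]$ is a function
$u\in L^2(0,T;V^{\theta-\theta_2})$, with $\dot u\in L^1(0,T;V^s)$ for some
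$s$, such that $u(0)=u_0$ and
\begin{equation}\label{e:weak}
\int_0^T\bigl(-\ang{u,\dot\phi}+\ang{Au,\phi}+b(u,u,\phi)-\ang{f,\phi}\bigr)\,dt=0,
\qquad \phi\in C_0^\infty(0,T;\mathcal V).
\end{equation}

We will invert $N$ on one space of the scale. This is trivial when $N$ is one
of the usual filters. The next lemma shows that it requires no extra assumption
in general.

\begin{lemma}\label{l:N}
The map $N:V^{\theta-\theta_2}\to V^{\theta+\theta_2}$ is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{e:cA}--\eqref{e:cN} and the symmetry of $A$, for large $\kappa$ both
$(A+\kappa)\Lambda^{-2\theta_2}$ and $(A+\kappa)N$ are bounded and coercive
from $V^{\theta-\theta_2}$ to its dual. By the Lax-Milgram lemma both are
isomorphisms. The first shows that
$A+\kappa:V^{\theta+\theta_2}\to V^{\theta_2-\theta}$ is an isomorphism, and
the second then gives the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
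\section{Existence results}\label{s:exist}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}[{\cite[Theorem 3.1]{HLT}}]\label{t:exist}
Let $T>0$.

a) Suppose that
\begin{itemize}
\item[i)] $b$ is bounded on $V^{\sigma_1}\times V^{\sigma_2}\times V^\gamma$,
where $\sigma_1,\sigma_2\in[-\theta_2,\theta-\theta_2]$,
$\gamma\ge\theta+\theta_2$ and $\gamma>\theta_2$;
\item[ii)] $b(v,v,Nv)=0$ for $v\in V^{\theta-\theta_2}$;
\item[iii)] $b$ is bounded on
$V^{\bar\sigma_1}\times V^{\bar\sigma_2}\times V^{\bar\gamma}$, where
$\bar\sigma_1,\bar\sigma_2<\theta-\theta_2$ and $\bar\gamma\ge\gamma$;
\item[iv)] $u_0\in V^{-\theta_2}$ and $f\in L^2(0,T;V^{-\theta-\theta_2})$.
\end{itemize}
Then \eqref{e:op} has a weak solution
$u\in L^\infty(0,T;V^{-\theta_2})\cap L^2(0,T;V^{\theta-\theta_2})$ with
\[
\dot u\in L^p(0,T;V^{-\gamma}),\qquad
p=\begin{cases}
\min\bigl\{2,\frac{2\theta}{\sigma_1+\sigma_2+2\theta_2}\bigr\},&\theta>0,\\
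2,&\theta=0.
\end{cases}
\]

b) Let $\beta\ge-\theta_2$, and suppose that
\begin{itemize}
\item[i)] $b$ is bounded on $V^\beta\times V^\beta\times V^{\theta-\beta}$;
\item[ii)] $u_0\in V^\beta$ and $f\in L^2(0,T;V^{\beta-\theta})$;
\item[iii)] $b$ is bounded on $V^\sigma\times V^\sigma\times V^\gamma$, where
$\sigma<\beta+\theta$ and $\gamma\ge\theta-\beta$.
\end{itemize}
Then \eqref{e:op} has a weak solution
$u\in L^\infty(0,T^*;V^\beta)\cap L^2(0,T^*;V^{\beta+\theta})$, where
$T^*>0$ depends on $u_0$ only through $\|u_0\|_\beta$.
\end{theorem}

\begin{remark}
A fraction with zero denominator is read as $+\infty$. We use a)\,ii) only
when $Nv\in V^{\bar\gamma}$, in which case its left side is defined by iii).
\end{remark}

\begin{remark}\label{r:models}
On a flat torus, let $B(v,z)=P[(Mv\cdot\nabla)Nz]$ act on divergence-free
fields, with $M:V^s\to V^{s+2\theta_1}$ bounded. Moving the derivative onto
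$\phi$ gives, for large $\bar\gamma$,
\[
|b(v,z,\phi)|
\le C\|Mv\|_{\theta_1-\theta_2}\|Nz\|_{\theta_2-\theta_1}\|\phi\|_{\bar\gamma}
\le C\|v\|_{-\theta_1-\theta_2}\|z\|_{-\theta_1-\theta_2}\|\phi\|_{\bar\gamma}.
\]
So a)\,iii) holds if $\theta+\theta_1>0$. Then i) holds with
$\sigma_i=\max\{\bar\sigma_i,-\theta_2\}$ and $\gamma=\bar\gamma$, and ii)
comes from $\operatorname{div}Mv=0$. For NS-$\alpha$ in three dimensions,
$b(v,z,\phi)=\ang{v,\operatorname{curl}(Nz\times\phi)}$ with
$\theta=\theta_2=1$, and one can take $\bar\sigma_1=\bar\sigma_2=-\frac12$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:exist}]
We treat the two parts together by putting
\[
\begin{array}{lllll}
\text{in a):}& G=N, & k=1, & \beta=-\theta_2,
 & \sigma=\max\{\bar\sigma_1,\bar\sigma_2\};\\[2pt]
\text{in b):}& G=\Lambda^{2\beta}, & k=2.
\end{array}
\]
In both cases $\sigma<\beta+\theta$, the map
$G:V^{\beta+\theta}\to V^{\theta-\beta}$ is an isomorphism, and $\ang{v,Gz}$ is
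an equivalent inner product on $V^\beta$, whose norm we denote by $|\cdot|$.
Fix $\rho$ so large that $\rho\ge\bar\gamma$ in a), $\rho\ge\gamma$ in b), and
\[
\rho\ge2\theta-\sigma,\qquad
\sigma=(1-\lambda)(-\rho)+\lambda(\beta+\theta)
\quad\text{with }\tfrac12\le\lambda<1.
\]
In particular $-\rho<\beta-\theta$. Write $F(v)=f-Av-B(v,v)$, suppressing the
time variable. By iii),
\begin{equation}\label{e:lip}
\|F(v)-F(z)\|_{-\rho}\le C(1+\|v\|_\sigma+\|z\|_\sigma)\|v-z\|_\sigma.
\end{equation}
Let $v\in V^{\beta+\theta}$ with $Gv\in V^\rho$. The term $b(v,v,Gv)$ vanishes
in a), and its modulus is at most $C|v|^2\|v\|_{\beta+\theta}$ in b). Also
$|\ang{f,Gv}|\le C\|f\|_{\beta-\theta}\|v\|_{\beta+\theta}$. Hence
\eqref{e:cAN} or \eqref{e:cA}, with Young's inequality, gives
\begin{equation}\label{e:energy}
2\ang{F(v),Gv}+c_A\|v\|_{\beta+\theta}^2
\le C_0\|f\|_{\beta-\theta}^2+C_0(1+|v|^2)^k,
\end{equation}
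where $C_0$ does not depend on $u_0$ or $f$.

\smallskip
\emph{Step 1: an ordinary differential equation.}
For $\eps>0$, the operator $K=G^{-1}+\eps\Lambda^{2\rho}:V^\rho\to V^{-\rho}$
is bounded and symmetric, and
\[
\ang{Kw,w}=|G^{-1}w|^2+\eps\|w\|_\rho^2.
\]
So $K$ is an isomorphism. Consider in $V^\rho$ the problem
\begin{equation}\label{e:ode}
\dot w=K^{-1}F(G^{-1}w),\qquad w(0)=K^{-1}u_0.
\end{equation}
By \eqref{e:lip} its right side is Lipschitz in $w$ on bounded sets, so a
solution exists as long as it stays bounded (Lemma~\ref{l:picard}). Put
$u_\eps=G^{-1}w$ and $E=\ang{Kw,w}$. Then
\[
\dot E=2\ang{F(u_\eps),Gu_\eps},\qquad
E(0)=\ang{u_0,Gu_\eps(0)}\le|u_0|\,E(0)^{1/2}.
\]
By \eqref{e:energy}, the function
\[
y(t)=1+E(t)+c_A\int_0^t\|u_\eps\|_{\beta+\theta}^2
 +C_0\int_t^T\|f\|_{\beta-\theta}^2
\]
satisfies $\dot y\le C_0y^k$, and
$y(0)\le Y:=1+|u_0|^2+C_0\int_0^T\|f\|_{\beta-\theta}^2$. If $k=1$, then
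$y\le Ye^{C_0T}$ up to time $T^*:=T$. If $k=2$, then $1/y\ge1/Y-C_0t$, so
$y\le2Y$ up to time $T^*:=\min\{T,(2C_0Y)^{-1}\}$. Thus $w$ exists on
$[0,T^*]$, and with $C$ independent of $\eps$,
\begin{equation}\label{e:bounds}
\sup_{t\le T^*}\|u_\eps(t)\|_\beta\le C,\qquad
\int_0^{T^*}\|u_\eps\|_{\beta+\theta}^2\le C.
\end{equation}
Since $Kw=u_\eps+\eps\Lambda^{2\rho}w$ and $\eps\|w\|_\rho^2\le y$, integrating
\eqref{e:ode} also gives
\begin{equation}\label{e:error}
\Bigl\|u_\eps(t)-u_0-\int_0^tF(u_\eps)\Bigr\|_{-\rho}
=\eps\|w(t)\|_\rho\le C\sqrt\eps.
\end{equation}

\smallskip
\emph{Step 2: one weak limit.}
By \eqref{e:lip} with $z=0$, \eqref{e:interp} and \eqref{e:bounds},
\[
\|F(u_\eps)-f\|_{-\rho}\le C(1+\|u_\eps\|_\sigma^2)
\le C(1+\|u_\eps\|_{\beta+\theta}^{2\lambda}).
\]
As $1<1/\lambda\le2$, the family $F(u_\eps)$ is bounded in the reflexive space
$L^{1/\lambda}(0,T^*;V^{-\rho})$. Let $g$ be its weak limit along a sequence
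$\eps\to0$, and define
\[
u(t)=u_0+\int_0^tg.
\]
By \eqref{e:error}, $u_\eps(t)\rightharpoonup u(t)$ in $V^{-\rho}$ for every
$t$. By Fatou's lemma, $u$ satisfies \eqref{e:bounds} too
(Lemma~\ref{l:fatou}). Since $u_\eps(t)$ stays in a ball of $V^\beta$, which is
compact in $V^{-\rho}$, the functions $\|u_\eps(t)-u(t)\|_{-\rho}$ are
uniformly bounded and tend to zero for every $t$. Now \eqref{e:interp},
H\"older's inequality and dominated convergence give
\[
\int_0^{T^*}\|u_\eps-u\|_\sigma^2
\le\Bigl(\int_0^{T^*}\|u_\eps-u\|_{-\rho}^2\Bigr)^{1-\lambda}
 \Bigl(\int_0^{T^*}\|u_\eps-u\|_{\beta+\theta}^2\Bigr)^{\lambda}\longrightarrow0.
\]
By \eqref{e:lip} and the Cauchy-Schwarz inequality, $F(u_\eps)\to F(u)$ in
$L^1(0,T^*;V^{-\rho})$. Hence $\dot u=g=F(u)$, which implies \eqref{e:weak} on
$[0,T^*]$, and $u(0)=u_0$ by definition. This proves existence in both parts.

\smallskip
It remains to read off the regularity of $\dot u$ in a) from the equation.
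Write $\sigma_i=-\theta_2+\mu_i\theta$ with $\mu_i\in[0,1]$, taking $\mu_i=0$
if $\theta=0$. Then $p=2/\max\{1,\mu_1+\mu_2\}$. By i), \eqref{e:interp} and
the bound on $\|u\|_{-\theta_2}$,
\[
\|\dot u\|_{-\gamma}\le C\bigl(\|f\|_{-\theta-\theta_2}+\|u\|_{\theta-\theta_2}
+\|u\|_{\theta-\theta_2}^{\mu_1+\mu_2}\bigr),
\]
and the right side belongs to $L^p(0,T)$.
\end{proof}

\begin{remark}
The exponent $p$ plays no role in the passage to the limit, so the endpoint
$p=1$ needs no separate treatment. In b), the lifespan is explicit and depends
on $f$ only through its norm. Hypothesis b)\,iii) can also be dropped. If
$\theta>0$, it follows from i) with $\sigma=\beta$ and $\gamma=\theta-\beta$.
If $\theta=0$, then i) makes \eqref{e:op} itself an ordinary differential
equation in $V^\beta$, and \eqref{e:energy} holds for all $v\in V^\beta$, so
the estimate of Step~1 applies with $E=|u|^2$.
\end{remark}

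Table~\ref{t:models} shows what part a) and Remark~\ref{r:models} give for the
standard models.

\begin{table}[ht]
\caption{\footnotesize Special cases on the three-dimensional torus. Hypothesis
a)\,iii) holds with $\bar\sigma_1=\bar\sigma_2=\sigma$, and the solution lies
in $L^\infty(V^r)\cap L^2(V^s)$.}\label{t:models}
\begin{center}\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline\hline
Model & NSE & Leray-$\alpha$ & ML-$\alpha$ & SBM & NSV & NS-$\alpha$
 & inviscid Leray-$\alpha$\\ \hline
$\theta,\theta_1,\theta_2$ & $1,0,0$ & $1,1,0$ & $1,0,1$ & $1,1,1$ & $0,1,1$
 & $1,0,1$ & $0,1,0$\\
$\sigma$ & $0$ & $-1$ & $-1$ & $-2$ & $-2$ & $-1/2$ & $-1$\\
$r,s$ & $0,1$ & $0,1$ & $-1,0$ & $-1,0$ & $-1,-1$ & $-1,0$ & $0,0$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}\label{s:summary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

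We proved both parts of the existence theorem of~\cite{HLT} from two
inequalities, the Lipschitz bound \eqref{e:lip} and the energy bound
\eqref{e:energy}. The first makes the Voigt approximation an ordinary
differential equation, and later identifies the limit. The second controls the
lifespan, the size of the approximations, and the error that they make in the
equation. Compactness enters through Rellich's theorem and one weakly
convergent subsequence. The later results of~\cite{HLT} were not revisited.
Since the hypotheses are unchanged, the present proof serves wherever they rely
on the existence theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Two standard tools}\label{s:app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Picard-Lindel\"of theorem}

\begin{lemma}\label{l:picard}
Let $X$ be a Hilbert space, $x_0\in X$ and $h\in L^1(0,T;X)$, and let
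$Q:X\to X$ be Lipschitz on bounded sets. Suppose that all absolutely continuous
solutions of $\dot x=h+Q(x)$, $x(0)=x_0$, on intervals $[0,\tau]\subset[0,T]$
are bounded by one constant $R\ge\|x_0\|$. Then there is such a solution on
$[0,T]$.
\end{lemma}

\begin{proof}
From any initial time and any initial value of norm at most $R$, the
contraction principle solves the integral equation for a time that depends only
on $R$, $Q$ and $h$. Finitely many such steps reach $T$.
\end{proof}

\subsection{Fatou's lemma in the Sobolev scale}

\begin{lemma}\label{l:fatou}
Let $r\le s$ and $q\in\{2,\infty\}$. Suppose that
$\|u_j\|_{L^q(0,T;V^s)}\le C$ and that $u_j(t)\rightharpoonup u(t)$ in $V^r$
for every $t$. Then $u\in L^q(0,T;V^s)$, with norm at most $C$.
\end{lemma}

\begin{proof}
Closed balls of $V^s$ are weakly compact, hence weakly closed in $V^r$. So
$\|u(t)\|_s\le\liminf_j\|u_j(t)\|_s$, and the bound follows, by Fatou's lemma
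if $q=2$. The function $\ang{u,\phi}$ is measurable for $\phi\in V^{-r}$, and
by density for $\phi\in V^{-s}$. As $V^s$ is separable, $u$ is measurable with
values in $V^s$.
\end{proof}

\end{document}
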